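\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\gmld}{\operatorname{g-mld}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Toric mld and lct, via volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Ambro's effective comparison between the minimal log
discrepancy of a toric Fano contraction and the log canonical threshold of a hyperplane
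section of its base.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f\colon X\to Y$ be a Fano contraction with $\dim Y>0$, and fix a point $P\in Y$.
Two numbers measure the singularities of $X$ over $P$. One is the minimal log discrepancy
$a=\mld_{f^{-1}P}X$. The other is the largest threshold $\gamma=\lct(X,f^*H)$, as $H$ runs
through the hyperplane sections containing $P$. Every valuation centered over $P$ has order
at least one on $f^*H$, so $\gamma\le a$. How small can $\gamma$ be, for given $a$ and
$d=\dim X$?

In the toric case, Ambro proved that a positive lower bound exists~\cite[Theorem 3.12]{Am22},
and then found an explicit one~\cite{Am25}. For $\epsilon$-lc contractions which need not be
toric, a bound depending on $d$ and $\epsilon$ is announced in~\cite{OA26}. This note gives a
simpler proof of the explicit toric bound. Ambro's constant is
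$$
\gamma(d,a)=\frac{a^{2^{d-1}}}{\prod_{i=1}^d i^{2^{i-1}}},
$$
the solution of the recursion $\gamma(1,a)=a$, $\gamma(d,a)=\gamma(d-1,a^2/d^2)$.
We write $\Sigma_X$ for the sum of the invariant prime divisors of a toric variety $X$.

\begin{thm}[{\cite[Theorem 1.1]{Am25}}]\label{m1}
Consider a toric contraction $f\colon X\to Y$ with $\dim X=d$, whose base is affine, is not a
point, and has an invariant point $P$. Let $B$ be an $\R$-divisor with $0\le B\le \Sigma_X$.
If $-(K+B)$ is $f$-nef and $a=\mld_{f^{-1}P}(X,B)$ is positive, then
$(X,B+\gamma(d,a)f^*H)$ is log canonical for some invariant hyperplane section $H$ of $Y$
through $P$.
\end{thm}

\begin{exmp}
Let $q$ be a positive integer and $n=q^2+1$. Divide the upper half-plane by the ray through
$(q,n)$. This defines a toric Fano contraction $X\to\bA^1\ni 0$. The log discrepancy at a
primitive vector $(x,y)$ is $(y+|nx-qy|)/n$, so $a=(q+1)/n$ and $\gamma=1/n<a^2$.
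This is a variant of the examples of Chen~\cite[Example 1.4]{Ch23}, which show that the
exponent $2^{d-1}$ is optimal in every dimension.
\end{exmp}

As explained in~\cite{Am25}, Theorem~\ref{m1} and its generalization below yield klt complements
of bounded index, and an effective form of McKernan's conjecture on the singularities of $Y$,
in the toric case. For earlier work on the latter, see Alexeev and Borisov~\cite{AB14} and
Chen~\cite{Ch23}.

Ambro encodes the log discrepancies in a convex set $U\subset N_\R$, with the origin on its
boundary. The task is then to find a non-zero integral linear form which is non-negative and
bounded on $U$. His proof is an induction on the dimension. At each step, a quantitative form of
Khinchin's flatness theorem~\cite[Theorem 5.2]{AI20} supplies a rational map
$X\dashrightarrow\bP^1$. The map is resolved, the pair is restricted to the general fiber and
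rescaled to make its boundary effective, and a hyperplane section is lifted from the fiber by
an extension theorem for linear forms.

We keep the set $U$, but use neither the flatness theorem nor restriction to fibers. The linear
form is written down directly as a determinant, and bounded by a volume. Project $U$ repeatedly
along shortest lattice vectors, to get sets $U=U_d,U_{d-1},\ldots,U_0$ with $\dim U_k=k$.
Take the largest $k<d$ for which the volume of $U_k$ is below a prescribed threshold. There are
two cases.

a) The origin is on the boundary of $U_k$. Then a facet of the cone spanned by $U_k$ gives the
form.

b) The origin is interior to $U_k$. If $k<d-1$, the sets $U_j$ with $k<j<d$ have large volume.
The vectors we projected along are then short enough to produce a valuation over $P$ with log
discrepancy less than $a$. So $k=d-1$, and a suitable facet of the cone spanned by $U$ gives the
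form.

The tower of projections, together with the packing and rounding arguments attached to it, comes
from Kannan and Lov\'asz~\cite{KL88}. Nill and Ziegler~\cite{NZ11} combined it with Pikhurko's
theorem on central lattice points~\cite{Pi01}, and Ambro's non-effective proof~\cite{Am22}
follows the same route. Here Lemma~\ref{ps} takes the place of Pikhurko's theorem. It is an
analogue of the product-sum inequalities for lattice simplices of Hensley~\cite{He83} and
Averkov~\cite{Av12}. None of these results is assumed below: we use only the textbook facts
listed in Section 2.

The method also improves the constant for $a\le 1$. Whereas
$\gamma(d,a)\le (a/d)^{2^{d-1}}$, we obtain the threshold $(a/8)^{2^{d-1}}$
(Remark~\ref{abs}). Since only the convexity of the log discrepancy function matters, we prove
directly the version for generalized pairs. Theorem~\ref{m1} is the case $\bD=0$.

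\begin{thm}[{\cite[Theorem 1.3]{Am25}}]\label{mn}
Let $f\colon X\to Y\ni P$ be as in Theorem~\ref{m1}, and let $(X,B+\bD_X)$ be a toric g-log
variety. If $-(K+B+\bD_X)$ is $f$-nef and $a=\gmld_{f^{-1}P}(X,B+\bD_X)$ is positive, then
$(X,B+\gamma(d,a)f^*H+\bD_X)$ is g-lc for some invariant hyperplane section $H$ of $Y$
through $P$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Toric contractions}\label{tc}

Write $X=T_N\emb(\Delta)$ and $M=N^*$. The contraction $f$ is given by a surjection of lattices
$N\to\bar N$, and the support $\sigma=|\Delta|$ is the preimage of the cone of $Y$. As $Y$ has an
invariant point and $\dim Y>0$, the cone $\sigma$ has dimension $d$ and $\sigma\ne N_\R$. It is
generated by the set $S$ of primitive generators of the rays of $\Delta$.

Each primitive $e\in N\cap\sigma$ defines a toric valuation $E_e$, whose center lies in $f^{-1}P$
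exactly when $e\in\Int\sigma$. Each $m\in M\setminus 0$ which is non-negative on $\sigma$ comes
from a character of $Y$ vanishing at $P$. The divisor $H$ of this character is an invariant
hyperplane section, and $f^*H$ has order $m(e)$ at $E_e$.

An invariant $\R$-Cartier divisor has the form $\sum_{e\in S}\psi(e)E_e$, where
$\psi\colon\sigma\to\R$ is linear on each cone of $\Delta$. It is $f$-nef if and only if $\psi$ is
convex, that is $\psi(e+e')\le\psi(e)+\psi(e')$. See~\cite[Theorems 6.1.7 and 6.3.12]{CLS11};
both conditions amount to the same linear inequalities, one for each wall of $\Delta$, so real
coefficients are allowed.

\subsection{Generalized boundaries}\label{gb}

We follow the conventions of~\cite{Am25}. A {\em toric g-log variety} $(X,B+\bD_X)$ consists of
an effective invariant $\R$-divisor $B=\sum_{e\in S}b_eE_e$ and an invariant $\R$-free
$\R$-b-divisor $\bD$, such that $K+B+\bD_X$ is $\R$-Cartier. Here $K=-\Sigma_X$, and the
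coefficient of $\bD$ at $E_e$ is $-h_A(e)$, where $A\subset M_\R$ is a finite set and
$h_A(e)=\min_{\mu\in A}\mu(e)$.

Let $\psi$ be the function attached to $-(K+B+\bD_X)$. Comparing coefficients in the log pullback
formula, we see that the g-log discrepancy at $E_e$ is
$$
\alpha(e)=\psi(e)-h_A(e).
$$
The g-lc property is tested on toric valuations. Indeed, on a toric resolution $X'$ to which $\bD$
descends, the log pullback of $B$ is supported on the normal crossings divisor $\Sigma_{X'}$.

One may also add to $B$ terms $b_jD_j$, where $b_j\in[0,1]$ and $D_j$ is a general member of the
mobile linear system spanned by a finite set $A_j\subset M$. For log discrepancies, this amounts
to replacing $A$ by $A+\sum_jb_jA_j$.

\subsection{Cones and volumes}

Let $\tau$ be a cone of dimension $k$, generated by a finite set. Each face of $\tau$ is generated
by the generators it contains. Each point of $\tau$ is a non-negative combination of $k$ linearly
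independent generators (Carath\'eodory). A surjective linear map sends the interior of a
full-dimensional convex set onto the interior of its image. A convex set $U$ satisfies
$sU+tU=(s+t)U$ for $s,t\ge 0$.

For a lattice $\Lambda$ of rank $k$, volumes and determinants in $\Lambda_\R$ are computed in a
basis of $\Lambda$. For $k=0$ they equal $1$. If no two distinct points of a compact set differ by
an element of $\Lambda$, the set injects into $\Lambda_\R/\Lambda$, so its volume is at most $1$.

Let $C\subset\Lambda_\R$ be a compact convex set containing $y$ and linearly independent vectors
$e_1,\ldots,e_k$. If $y+\sum_ic_ie_i=0$ with all $c_i\ge 0$, then
\begin{equation}\label{sx}
\Big(1+\sum_ic_i\Big)\,|\det(e_1,\ldots,e_k)|\le k!\vol C.
\end{equation}
Indeed, the left hand side is $|\det(e_1-y,\ldots,e_k-y)|$, which is $k!$ times the volume of
the simplex with vertices $y,e_1,\ldots,e_k$.

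%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The convex set of a contraction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We reduce Theorem~\ref{mn} to the following statement.

\begin{thm}\label{cv}
Let $N$ be a lattice of rank $d$ and $M$ its dual. Let $\sigma\subsetneq N_\R$ be a cone of
dimension $d$, generated by a finite set $S\subset N$. Let $U$ be a closed convex set with
$\{0\}\cup S\subseteq U\subseteq\sigma$. Let $a>0$, and assume that for every $t>0$,
\begin{equation}\tag{$*$}
N\cap\Int\sigma\cap tU\ne\emptyset\ \Longrightarrow\ t\ge a.
\end{equation}
Then there exists $m\in M\setminus 0$ with $m(U)\subseteq[0,1/\gamma(d,a)]$.
\end{thm}

\begin{proof}[Theorem~\ref{cv} implies Theorem~\ref{mn}]
Take $\sigma,S,\alpha$ as in Subsections~\ref{tc} and~\ref{gb}. The function $\alpha$ is continuous,
positively homogeneous and convex on $\sigma$, since $\psi$ and $-h_A$ are. We have
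$\alpha(e)=1-b_e\le 1$ for $e\in S$. We have $\alpha\ge a$ on $N\cap\Int\sigma$, and therefore
$\alpha\ge 0$ on $\sigma$. So
$$
U=\{e\in\sigma\mid\alpha(e)\le 1\}
$$
satisfies the hypotheses of Theorem~\ref{cv}. Let $m$ be the resulting form. If $e\in\sigma$ and
$t>\alpha(e)$, then $e/t\in U$. Hence $0\le\gamma(d,a)m\le\alpha$ on $\sigma$. The first inequality
says that $m$ defines an invariant hyperplane section $H\ni P$. The second says that
$(X,B+\gamma(d,a)f^*H+\bD_X)$ is g-lc.
\end{proof}

From now on we work in the setting of Theorem~\ref{cv}. A sum of $d$ linearly independent
elements of $S$ lies in $N\cap\Int\sigma\cap dU$, so
$$
a\le d.
$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A tower of projections}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $U$ is compact. We construct quotient lattices
$$
N=N_d\to N_{d-1}\to\cdots\to N_0=0.
$$
Write $p_j\colon N_\R\to N_{j,\R}$ for the projection, $U_j=p_j(U)$ and $V_j=\vol U_j$.
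Given $N_j$ with $j\ge 1$, consider the norm on $N_{j,\R}$ with unit ball $U_j-U_j$. Let $v_j$ be
a shortest non-zero vector of $N_j$, and let $\lambda_j$ be its norm. Then $v_j$ is primitive, and
we set $N_{j-1}=N_j/\Z v_j$.

\begin{lem}\label{kl}
\begin{itemize}
\item[a)] $V_j\le V_k\,\lambda_j^{-(j-k)}$ for $0\le k<j\le d$.
\item[b)] $\lambda_d\le 2\lambda_{d-1}$ if $d\ge 2$.
\end{itemize}
\end{lem}

\begin{proof}
a) Let $F$ be a fiber of $U_j\to U_k$, and let $0<t<\lambda_j$. The difference of two distinct
points of $tF$ has norm at most $t$, so it is not a lattice vector. Hence $t^{j-k}\vol F\le 1$,
where the volume is taken with respect to the kernel of $N_j\to N_k$. Let $t$ tend to $\lambda_j$,
and integrate over $U_k$.

b) Lift $v_{d-1}$ to a vector $y\in\lambda_{d-1}(U-U)$. For some $|\theta|\le\frac12$, the vector
$y+\theta v_d$ belongs to $N\setminus 0$. So $\lambda_d\le\lambda_{d-1}+\frac12\lambda_d$.
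\end{proof}

\begin{lem}\label{ps}
If $p_k(\sigma)=N_{k,\R}$, then $a\le k!\,V_k\,(\lambda_{k+1}+\cdots+\lambda_d)$.
\end{lem}

\begin{proof}
Note that $k<d$, and put $s=\lambda_{k+1}+\cdots+\lambda_d$. For each $j>k$, choose a segment in
$\lambda_jU$ whose endpoints differ by a vector $w_j$ with $p_j(w_j)=v_j$. The Minkowski sum of
these segments is a parallelepiped $Q\subseteq sU$. Since $p_k(w_j)=0$, the image $p_k(Q)$ is a
single point $sy$, with $y\in U_k$.

We first move $Q$ over the origin. Write $-y=\sum_{i=1}^kc_i\,p_k(e_i)$, with $c_i\ge 0$,
$e_i\in S$ and the $p_k(e_i)$ linearly independent. Their determinant is a non-zero integer,
so~\eqref{sx} gives
$$
c:=1+\sum_ic_i\le k!\,V_k.
$$
As $p_k(\Int\sigma)=N_{k,\R}$, there is $u\in\Int\sigma$ with $p_k(u)=0$. After scaling, $u\in U$.
For $\epsilon>0$, the translate
$$
Q'=Q+s\sum_ic_ie_i+\epsilon u
$$
is contained in $\Int\sigma\cap(sc+\epsilon)U$, and $p_k(Q')=\{0\}$.

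Next we find a lattice point in $Q'$, one coordinate at a time. Write
$Q'=z_k+\sum_{j>k}[0,1]w_j$, so that $p_k(z_k)=0$. If $p_{j-1}(z_{j-1})\in N_{j-1}$, then
$p_j(z_{j-1})\in N_j+\R v_j$, so some $z_j\in z_{j-1}+[0,1]w_j$ satisfies $p_j(z_j)\in N_j$. We end
with $z_d\in N\cap Q'$. By $(*)$, $a\le sc+\epsilon$. Now let $\epsilon$ tend to $0$.
\end{proof}

\begin{lem}\label{fc}
\begin{itemize}
\item[a)] If $p_k(\sigma)\ne N_{k,\R}$, there exists $m\in M\setminus 0$ with
$m(U)\subseteq[0,k!\,V_k]$.
\item[b)] If $p_{d-1}(\sigma)=N_{d-1,\R}$, there exists $m\in M\setminus 0$ with
$m(U)\subseteq[0,(d-1)!\,V_{d-1}/a]$.
\end{itemize}
\end{lem}

\begin{proof}
a) The cone $p_k(\sigma)$ has a facet, which contains linearly independent vectors
$e_1,\ldots,e_{k-1}\in p_k(S)$. For a suitable sign, the integral form
$$
m(u)=\pm\det(e_1,\ldots,e_{k-1},p_k(u))
$$
is non-negative on $\sigma$. For $u\in U$, the number $m(u)/k!$ is the volume of the convex hull
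of $0,e_1,\ldots,e_{k-1},p_k(u)$, which is contained in $U_k$.

b) The kernel $\R v_d$ of $p_{d-1}$ meets $\Int\sigma$, and $0\notin\Int\sigma$. So one of
$\pm v_d$, call it $v$, lies in $\Int\sigma$. Let $\beta>0$ be the maximum of $\mu(u)/\mu(v)$, over
all $u\in U$ and all inner normals $\mu$ of facets of $\sigma$. Then
$$
\beta v-U\subseteq\sigma.
$$
If $(u,\mu)$ attains the maximum, $\beta v-u$ lies in the facet $\sigma\cap\mu^\perp$. Therefore
$$
\beta v=u+\sum_{i=1}^{d-1}c_ie_i,
$$
with $c_i\ge 0$ and linearly independent $e_i\in S\cap\mu^\perp$. Put $c=1+\sum_ic_i$. Then
$v\in(c/\beta)U$, so $\beta\le c/a$ by $(*)$.

Let $m=\pm\det(e_1,\ldots,e_{d-1},\cdot\,)\in M$, with the sign which makes it a positive multiple
of $\mu$. Then $m(U)\subseteq[0,\beta m(v)]$. Since $v$ is part of a basis of $N$,
$$
0<m(v)=|\det(p_{d-1}(e_1),\ldots,p_{d-1}(e_{d-1}))|.
$$
Apply~\eqref{sx} to the relation $p_{d-1}(u)+\sum_ic_i\,p_{d-1}(e_i)=0$. It gives
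$c\,m(v)\le(d-1)!\,V_{d-1}$, and hence $\beta m(v)\le(d-1)!\,V_{d-1}/a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounded linear forms}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The thresholds for the volumes are given by the sequence
$$
x_0=\frac1a,\qquad x_k=k(d-k+2)\,x_{k-1}^2\quad(1\le k\le d-1).
$$
We first prove Theorem~\ref{cv} with the constant that comes from the construction.

\begin{prop}\label{main}
There exists $m\in M\setminus 0$ with $m(U)\subseteq[0,\max(1,a)\,x_{d-1}]$.
\end{prop}

\begin{proof}
We may assume that $U$ is compact. Indeed, the hypotheses hold for the intersection of $U$ with any
large ball about the origin. Only finitely many $m\in M$ map $S$ into the given interval, so one
$m$ works for arbitrarily large balls.

Put $t_k=(d-k+1)x_k$, so that $x_k=k\,t_{k-1}x_{k-1}$. Since $x_0\ge 1/d$ and $k(d-k+1)\ge d$,
induction on $k$ gives $x_k\ge x_{k-1}\ge 1/d$. Then $t_k/t_{k-1}=k(d-k+1)x_{k-1}\ge 1$. So both
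sequences are non-decreasing.

Let $k\le d-1$ be the largest index such that
$$
V_k\le\frac{a\,x_k}{k!}=t_0t_1\cdots t_{k-1}.
$$
It exists, because $V_0=1$.

{\em Case $p_k(\sigma)\ne N_{k,\R}$.} Lemma~\ref{fc}.a) gives a form bounded by
$a\,x_k\le a\,x_{d-1}$.

{\em Case $p_k(\sigma)=N_{k,\R}$.} If $k=d-1$, Lemma~\ref{fc}.b) gives a form bounded by $x_{d-1}$.
Suppose $k<d-1$. For $k<j<d$, Lemma~\ref{kl}.a) and the maximality of $k$ give
\begin{equation}\label{sh}
\lambda_j^{-(j-k)}\ge\frac{V_j}{V_k}>t_k\cdots t_{j-1}.
\end{equation}
Thus $\lambda_j<1/t_k$ for $k<j<d$, and $\lambda_d<2/t_k$ by Lemma~\ref{kl}.b). Adding up,
$$
\lambda_{k+1}+\cdots+\lambda_d<\frac{d-k+1}{t_k}=\frac1{x_k}\le\frac{a}{k!\,V_k}.
$$
This contradicts Lemma~\ref{ps}.
\end{proof}

It remains to compare the constants.

\begin{proof}[Proof of Theorem~\ref{cv}]
Let $y_0=1/a$ and $y_k=(d-k+1)^2y_{k-1}^2$, so that $y_{d-1}=1/\gamma(d,a)$. The ratios
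$r_k=x_k/y_k$ satisfy $r_0=1$ and
$$
r_k=\frac{k(d-k+2)}{(d-k+1)^2}\,r_{k-1}^2\le\frac{3k}{4}\,r_{k-1}^2\quad(1\le k\le d-1).
$$
Proposition~\ref{main} gives the theorem whenever $\max(1,a)\,r_{d-1}\le 1$. This is clear if
$d\le 2$ and $a\le 1$. If $d\ge 3$, then $r_1=\frac{d+1}{d^2}\le\frac4{3d}$, so
$r_2\le\frac8{3d^2}\le\frac1d$, and inductively $r_k\le\frac1d$ for $2\le k\le d-1$. This suffices,
since $a\le d$.

There remains the case $d=2$, $1<a\le 2$, which is that of a smooth point. By $(*)$, $U$ contains no
lattice point of $\Int\sigma$. So $S\subset\partial\sigma$, and $\sigma$ is not a half-plane. The
primitive generators $e_1,e_2$ of its edges lie in $U$, and the triangle with vertices $0,e_1,e_2$
contains no other lattice points. Hence $e_1,e_2$ is a basis of $N$. In these coordinates,
$(\frac1a,\frac1a)\notin\Int U$ by $(*)$. So there is $(\mu_1,\mu_2)\in\R^2\setminus 0$ with
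$$
\mu_1u_1+\mu_2u_2\le\frac{\mu_1+\mu_2}{a}\quad\text{for all }(u_1,u_2)\in U.
$$
Evaluating at $0,e_1,e_2$ and using $a>1$, we get $\mu_1,\mu_2\ge 0$. If, say, $\mu_1\ge\mu_2$, then
$0\le u_1\le 2/a\le 4/a^2=1/\gamma(2,a)$ on $U$.
\end{proof}

This proves Theorems~\ref{m1} and~\ref{mn}. We end with two refinements.

\begin{rem}\label{abs}
For $a\le 1$, the theorems hold with $(a/8)^{2^{d-1}}$ in place of $\gamma(d,a)$. Repeat the proof of
Proposition~\ref{main} with the sequences defined by $x_0=1/a$, $t_k=4x_k$ and
$x_k=k\,t_{k-1}x_{k-1}$. Now $t_0\ge 4$ and $t_k=k\,t_{k-1}^2\ge 4t_{k-1}$, so~\eqref{sh} gives
$\lambda_j<2^{-(j-k-1)}/t_k$ for $k<j<d$. Again $\lambda_{k+1}+\cdots+\lambda_d<4/t_k=1/x_k$.
Finally, $(k+2)t_k\le((k+1)t_{k-1})^2$ implies $x_{d-1}\le(2t_0)^{2^{d-1}}=(8/a)^{2^{d-1}}$.
\end{rem}

\begin{rem}
As in~\cite[Proposition 6.1]{Am25}, one may replace $d$ in Theorem~\ref{mn} by the codimension $l$ of
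the convex cone $\sigma_0=\{e\in\sigma\mid\alpha(e)=0\}$. This cone is rational, since $\alpha$ is
non-negative and linear on the cones of a model to which $\bD$ descends. Let $p\colon N\to N'$ be
the projection along its span. The set $p(U)$ is a polyhedron, and we claim that $(*)$ holds for
$p(\sigma)$ and $p(U)$.

A point $z'\in N'\cap\Int p(\sigma)\cap t\,p(U)$ has a preimage in $tU$ and another in $\Int\sigma$.
For each $t'>t$, some convex combination $z$ of the two lies in $\Int\sigma\cap t'U$. This set also
contains $z+\sigma_0$, a cone of full dimension in $p^{-1}(z')$, and hence contains a lattice point.
Thus $t'\ge a$, which proves the claim. Taking $z'=0$ shows that $p(\sigma)\ne N'_\R$. Now apply
Theorem~\ref{cv} in the lattice $N'$ of rank $l$, and pull back the form.
\end{rem}

\end{document}
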